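\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\capa}{\mathsf{cap}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}

\begin{document}

\title{On Shannon's Criterion for the Existence of Crosswords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shannon stated in 1948, without proof, that a language with random-like constraints admits large crosswords when its redundancy is below $1/2$, and three-dimensional ones when it is below $1/3$. We prove this for random languages of finite type, in every dimension $d$. As the word length grows, the normalized capacity of the crosswords of such a language of redundancy $\rho$ converges to $\max\{0,1-d\rho\}$.

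We then show that the criterion fails without the randomness assumption. There is a mixing language of finite type over $66$ letters, with redundancy below $0.497$, whose two-dimensional crosswords are all periodic along the anti-diagonals. Their capacity is therefore zero.
\end{abstract}

\section{Introduction}
Consider a language $S$, that is, a constrained set of sequences over a finite alphabet. A crossword of $S$ is an array whose rows and columns all belong to $S$. Every non-empty language has trivial crosswords, obtained by writing one sequence in every row and shifting it by one place from row to row. The question is whether there are substantially more, and the standard measure of this is the capacity of the set of crosswords.

Shannon \cite[\S 7]{Shannon} asserted that the answer is governed by the redundancy of $S$. If the constraints are ``of a rather chaotic and random nature,'' then the threshold is $50\%$ in two dimensions and $33\%$ in three. He did not publish the analysis. Wolf and Siegel \cite{WolfSiegel} and MacKay \cite[Ch.~18]{MacKay} recover the threshold by heuristic counts that treat rows and columns as independent. Rigorous results are known for special families, such as run-length constraints \cite{KatoZeger}, and in the limit of high dimension \cite{LMP,MP}. They show that redundancy above $1/2$ does not exclude positive capacity. As far as we know, Shannon's assertion has not been proved for a model of random languages. Nor was it known whether redundancy below $1/2$ suffices for \emph{every} language.

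A simple example makes the latter plausible. Let the letters be pairs $(s,t)$ over some set, and require each letter to begin with the element that ends the previous one. The redundancy is exactly $1/2$. In a crossword, the letters at $(i,j+1)$ and $(i+1,j)$ have the same predecessor and the same successor, so they are equal, and the crossword is trivial. Among languages that constrain only adjacent letters, this example is extremal (see Section~\ref{sec:counter}).

We answer both questions. Theorem~\ref{theo:random} proves Shannon's assertion for random languages in all dimensions, and determines the limiting capacity. Theorem~\ref{theo:counter} gives a language of redundancy below $1/2$ whose crosswords have capacity zero.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:random} treats random languages. Section~\ref{sec:rule} introduces a rule on four bits that costs more in two dimensions than Shannon's count predicts. Section~\ref{sec:repeats} shows that this extra cost cannot be avoided by repeating words. Section~\ref{sec:counter} uses these facts to build the counterexample.

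\section{Notation}
\label{sec:notation}
The alphabet $\Sigma$ has size $q\ge2$. Logarithms are to base $2$.

\begin{trivlist}
\item[\textbf{Language:}]
A language is the set $S\subseteq\Sigma^{\Z}$ of sequences that avoid a given finite list of words (a shift of finite type). It is \emph{mixing} if any two words that occur in $S$ occur together at every sufficiently large distance.

\item[\textbf{Crossword:}]
A $d$-dimensional crossword of $S$ is an array in $\Sigma^{\Z^d}$ in which every axis-parallel line, read in the increasing direction, belongs to $S$.

\item[\textbf{Capacity:}]
Let $M_N$ be the number of restrictions of such crosswords to a cube of side $N$. By submultiplicativity,
\[
\capa_d(S)=\lim_{N\to\infty}\frac{\log M_N}{N^d}=\inf_N\frac{\log M_N}{N^d}\;.
\]
We put $\capa_d(\emptyset)=0$.

\item[\textbf{Redundancy:}]
The redundancy of $S$ is $1-\capa_1(S)/\log q$.

\item[\textbf{Slots:}]
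Given a word length $n$, a slot is a sequence of $n$ consecutive cells in one of the directions $e_1,\ldots,e_d$. An array on a cube or a torus is \emph{proper} if distinct slots carry distinct words.

\item[\textbf{Ordering:}]
The lexicographic order on $\Z^d$ is denoted by $\prec$.

\item[\textbf{Asymptotics:}]
An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.
\end{trivlist}

\section{Random languages}
\label{sec:random}
We use the model of McGoff \cite{McGoff}. Fix $q$, $d$, and $0<\rho<1$, and let $\alpha=q^{-\rho}$. Form a dictionary $\calD_n$ by including each word of $\Sigma^n$ independently with probability $\alpha$. An array is \emph{valid} if all its slots carry words of $\calD_n$. Let $S_n$ be the language of valid sequences.

\begin{theo}
\label{theo:random}
\begin{enumerate}
\item As $n\to\infty$, in probability,
\[
\capa_d(S_n)\longrightarrow\max\{0,\,1-d\rho\}\cdot\log q\;.
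\]
\item If $\rho<1/d$, then w.h.p.\ some crossword of $S_n$ is proper on a cube of side $\lfloor q^{(1-d\rho)n/(4d)}\rfloor$.
\item If $\rho>1/d$, then there is a constant $K$ such that w.h.p.\ no crossword of $S_n$ is proper on a cube of side $Kn$.
\end{enumerate}
\end{theo}

The case $d=1$ of the first part is due to McGoff \cite{McGoff}. It says that the redundancy of $S_n$ tends to $\rho$. Our plan, a second moment count of periodic patterns and a first moment count based on covering the repeats, follows \cite{McGoff} and \cite{McGoffPavlov}. The latter paper treats randomly forbidden $d$-dimensional cubes. Here a single list of one-dimensional words serves all directions, and we must control the resulting dependence. We do so in three lemmas.

\begin{lemm}
\label{lemm:cycle}
Let $N\ge2n$, let $W\subseteq\Sigma^n$ be non-empty, and let $\lambda\ge1$. Suppose that $\xi=\lambda|W|^{2/n}/q<1$. Let $r$ be the number of slots that carry a word of $W$ in a uniformly random cyclic sequence of length $N$. Then
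\[
\E\,\lambda^r\le\exp\bigl(N\xi^n/(1-\xi)\bigr)\;.
\]
\end{lemm}

\begin{IEEEproof}
We have $\E\lambda^r=\sum_T(\lambda-1)^{|T|}p_T$, where $T$ ranges over sets of slots and $p_T$ is the probability that all slots of $T$ carry words of $W$. Let $U$ be the union of the slots of $T$. A minimal subfamily with the same union covers each cell at most twice, so it has at most $2|U|/n$ members. Hence
\[
p_T\le|W|^{2|U|/n}q^{-|U|}\;.
\]
Every slot of $T$ starts in $U$. So, for a fixed $U$, the factors $(\lambda-1)^{|T|}$ add up to at most $\lambda^{|U|}$, and $\E\lambda^r\le\sum_U\xi^{|U|}$.

Each $U$ is a disjoint union of arcs of length at least $n$, where the whole cycle counts as one arc. There are at most $N$ arcs of each length. The sum is therefore at most $\prod_{k\ge n}(1+\xi^k)^N$, which gives the claim.
\end{IEEEproof}

\begin{lemm}
\label{lemm:torus}
Let $\rho<1/d$ and $2n\le N\le q^{(1-d\rho)n/(4d)}$. Then w.h.p.\ the torus $(\Z/N\Z)^d$ has at least $\frac14q^{(1-d\rho)N^d}$ proper valid arrays.
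\end{lemm}

\begin{IEEEproof}
Put $V=N^d$, so that the torus has $dV$ slots, and let $\Omega$ be the set of proper arrays. Given two distinct slots, join the $k$th cell of one to the $k$th cell of the other, for every $k$. Since $N\ge2n$, these $n$ edges form a forest, except for at most one loop. In a uniformly random array, the two slots thus carry the same word with probability at most $q^{1-n}$. As $V^2\le q^{n/2}$, we get $|\Omega|=(1-o(1))q^V$.

Let $Z$ be the number of valid arrays in $\Omega$. Then $\E Z=|\Omega|\alpha^{dV}$. For $x\in\Omega$, let $W_x$ be the set of its $dV$ words, and let $R_x(y)$ be the number of slots of an array $y$ that carry a word of $W_x$. Two arrays $x,y\in\Omega$ are both valid with probability $\alpha^{2dV-R_x(y)}$. Hence
\begin{equation}
\label{eq:second}
\frac{\E Z^2}{(\E Z)^2}\le\frac{q^V}{|\Omega|}\,\max_{x\in\Omega}\,\E_y\,\alpha^{-R_x(y)}\;,
\end{equation}
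where $y$ is uniform over all arrays.

Write $R_x=R_{x,1}+\cdots+R_{x,d}$ according to the direction of the slot. By H\"older's inequality,
\[
\E_y\,\alpha^{-R_x}\le\prod_{t=1}^d\bigl(\E_y\,\lambda^{R_{x,t}}\bigr)^{1/d}\;,\qquad\lambda=q^{d\rho}\;.
\]
The $N^{d-1}$ lines of $y$ in one direction are independent. Apply Lemma~\ref{lemm:cycle} to each of them, with
\[
\xi=q^{d\rho-1}(dV)^{2/n}\le d^{2/n}q^{-(1-d\rho)/2}\;.
\]
This gives $\E_y\alpha^{-R_x}\le\exp(V\xi^n/(1-\xi))$, which tends to $1$ because $V\xi^n\le d^2q^{-(1-d\rho)n/4}$. By (\ref{eq:second}) and Chebyshev's inequality, $Z\ge\frac12\E Z$ w.h.p.
\end{IEEEproof}

\begin{lemm}
\label{lemm:cube}
For $N=n^2$, the expected number of valid arrays on a cube of side $N$ is at most $q^{(\max\{0,1-d\rho\}+o(1))N^d}$.
\end{lemm}

\begin{IEEEproof}
Call a cell \emph{inner} if it is not in the $n$ outermost layers of the cube. Only $o(N^d)$ cells are not inner. Let $m=\lfloor(n-1)/2\rfloor$. For an array $x$, an inner cell $v$, and a direction $t$, let $x(v,t)$ be the word on the cells $v+ke_t$, $-m\le k<n-m$. Call $v$ \emph{old} if $x(v,t)=x(v',t')$ for some $t$ and some $(v',t')\ne(v,t)$, with $v'$ inner and $v'\preceq v$.

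For each old $v$, choose such $t,v',t'$. Put $\epsilon=1$ if $e_t\succeq e_{t'}$, and $\epsilon=-1$ otherwise. For $1\le k\le m$, the cells
\[
v'+\epsilon ke_{t'}\;\prec\;v+\epsilon ke_t
\]
hold the same letter. So every cell of the segment $\{v+\epsilon ke_t:0\le k\le m\}$, except possibly $v$, is a copy of an earlier cell. Among these segments choose a minimal subfamily with the same union. It covers each cell at most twice per direction, so it has at most $4dN^d/n$ members. The \emph{record} of $x$ lists $(v,t,v',t',x_v)$ for each member. The number of possible records is at most
\[
(1+qd^2N^{2d})^{4dN^d/n}=2^{o(N^d)}\;.
\]

Fix a record, and let $F$ be the set of inner cells that its segments do not cover. By induction along $\prec$, an array with this record is determined by its letters on $F$ and on the non-inner cells. No cell of $F$ is old, so the array contains at least $d|F|$ distinct words. The record therefore contributes at most $q^{o(N^d)}(q\alpha^d)^{|F|}$ to the expectation. Since $0\le|F|\le N^d$, the lemma follows.
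\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{theo:random}]
The upper bound in part~1 follows from Lemma~\ref{lemm:cube} and Markov's inequality, since the capacity is an infimum.

For the lower bound, assume $\rho<1/d$ and apply Lemma~\ref{lemm:torus} with $N=n^2$. Identify the torus with $\{0,\ldots,N-1\}^d$. Its \emph{frame}, the set of cells with some coordinate less than $n$, has size $o(N^d)$. So w.h.p.\ there are $q^{(1-d\rho-o(1))N^d}$ valid torus arrays that agree on the frame. Tile $\Z^d$ by cubes of side $N$ in a grid, and fill each cube with any one of these arrays. A slot meets non-frame cells of at most one cube. It therefore carries a word of one of the torus arrays, and the result is a crossword. This proves part~1.

Part~2 follows by extending periodically an array given by Lemma~\ref{lemm:torus}. For part~3, take an integer $K$ with $d\rho(1-1/K)>1$. A cube of side $N=Kn$ has at least $d(1-1/K)N^d$ slots. The expected number of proper valid arrays on it is thus at most $q^{(1-d\rho(1-1/K))N^d}$, which tends to $0$.
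\end{IEEEproof}

\section{A frustrated rule}
\label{sec:rule}
For the rest of the paper $d=2$. The cell $(i,j)$ lies in row $i$ and column $j$, and ``higher'' means a smaller value of $i$. The \emph{level} of the cell is $i+j$.

The \emph{band} of width $n$ is the set of cells with levels $0,\ldots,n-1$. A \emph{line} is the intersection of the band with a row or a column. A line has one cell on each level, and we read it in order of increasing level. When the level increases by one, the cell of a row stays in that row, while the cell of a column moves down one row. For a set $\calC$ of words of length $n$, a \emph{$\calC$-filling} assigns letters to the band so that every line carries a word of $\calC$.

Let $G$ be the set of $(u,v,w,z)\in\{0,1\}^4$ such that
\begin{equation}
\label{eq:G}
u=v\ \text{ if }v=w\;,\qquad z=v\ \text{ if }v\ne w\;.
\end{equation}
These eight words are the ground states of one plaquette in Villain's frustrated Ising model \cite{Villain}. If rows and columns were independent, the number of $G$-fillings of the band of width $4$ would grow by a factor $16\cdot\frac12\cdot\frac12=4$ per row. The actual factor is smaller.

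\begin{lemm}
\label{lemm:strip}
There is a constant $C\ge1$ such that, for every $m$, the $G$-fillings have at most $C\cdot1.9^{2m}$ restrictions to $m$ consecutive rows.
\end{lemm}

\begin{IEEEproof}
Let row $i$ carry $(u_i,v_i,w_i,z_i)$. The columns then carry the words $(u_i,v_{i+1},w_{i+2},z_{i+3})$. Define bits
\[
f_{2i}=w_i\oplus v_i\;,\qquad f_{2i+1}=v_i\oplus w_{i+1}\oplus1\;.
\]
Fix all the $v_i$ and $w_i$. By (\ref{eq:G}), the remaining conditions are
\begin{align*}
f_{2i}=0&\Rightarrow u_i=v_i\;,& f_{2i+3}=1&\Rightarrow u_i=v_{i+1}\;,\\
f_{2i-3}=0&\Rightarrow z_i=v_{i-2}\;,& f_{2i}=1&\Rightarrow z_i=v_i\;.
\end{align*}
Associate $u_i$ with the index $k=2i$, and $z_i$ with $k=2i-3$. The bit with index $k$ is unconstrained when $(f_k,f_{k+3})=(1,0)$. It is constrained twice when $(f_k,f_{k+3})=(0,1)$, and once otherwise. Two constraints conflict exactly when $f_{k+1}=f_{k+2}$, because
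\begin{align*}
v_i\oplus v_{i+1}&=f_{2i+1}\oplus f_{2i+2}\oplus1\;,\\
v_{i-2}\oplus v_i&=f_{2i-3}\oplus f_{2i-2}\oplus f_{2i-1}\oplus f_{2i}\;.
\end{align*}
So this bit has $g(f_kf_{k+1}f_{k+2}f_{k+3})$ possible values, where
\[
g(1{*}{*}0)=2\;,\qquad g(0001)=g(0111)=0\;,
\]
and $g=1$ on all other words.

Let $T$ be the matrix indexed by $000,001,\ldots,111$ whose entry at $(f_0f_1f_2,\,f_1f_2f_3)$ is $g(f_0f_1f_2f_3)$, with all other entries zero. The $v_i$ and $w_i$ are determined by $w_1$ and the $f_k$. The bits $u_i,z_i$ of rows $1,\ldots,m$ have distinct indices in $[-1,2m]$, and in a filling every factor $g$ is at least $1$. The number of restrictions to these rows is therefore at most twice the sum of the entries of $T^{2m+2}$. Finally,
\begin{align*}
h&=(1,\,100,\,113,\,75,\,54,\,160,\,142,\,316)^{\mathsf T}\quad\text{gives}\\
Th&=(1,\,188,\,214,\,142,\,102,\,301,\,268,\,600)^{\mathsf T}\le1.9\,h\;.
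\end{align*}
Since $h$ is positive, that sum is $O(1.9^{2m})$.
\end{IEEEproof}

Now fix an integer $b\ge3$, let $\Gamma=\{0,1\}^{2b}$, and let $n$ be a multiple of $12$. A word of $\Gamma^n$ consists of $2b$ binary \emph{tracks}. We call the first $b$ tracks \emph{ruled}. Let $\calA$ be the set of words in which every ruled track belongs to $G^{n/4}$. Then
\begin{equation}
\label{eq:sizeA}
|\calA|=8^{bn/4}\,2^{bn}=2^{1.75\,bn}\;.
\end{equation}
Put $\kappa=0.464$.

\begin{lemm}
\label{lemm:square}
There is an integer $\ell$, independent of $n$, with the following property. For every $\ell\times\ell$ square $B$, a given ruled track takes at most $2^{\kappa\ell^2}$ values on the band cells of $B$, over all $\calA$-fillings.
\end{lemm}

\begin{IEEEproof}
Split the band into strips of four levels. On each strip, the track is a $G$-filling. For large $\ell$, the square meets at most $\ell$ strips, each in a set of consecutive rows. Each row of $B$ meets at most $\ell/4+2$ strips. By Lemma~\ref{lemm:strip}, the number of values is at most $C^\ell\,1.9^{2\ell(\ell/4+2)}$. Since $\frac12\log1.9<0.4631$, any sufficiently large $\ell$ will do.
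\end{IEEEproof}

\section{Fillings with repeated words}
\label{sec:repeats}
We intend to thin $\calA$ at random. The chance that a pattern survives depends only on the number of its \emph{distinct} words, so we must count patterns in terms of this number.

Let $Q$ be the part of the band that lies in a finite interval of rows. Let $\pi$ be a partition of the lines that meet $Q$ into classes; a class may contain both rows and columns. A pattern on $Q$ \emph{fits} $\pi$ if it is the restriction of an $\calA$-filling in which lines of the same class carry the same word.

\begin{lemm}
\label{lemm:fit}
Let $n$ be sufficiently large. For every $Q$, and every $\pi$ with $D\ge\sqrt n/3$ classes, at most $2^{0.733\,bnD}$ patterns fit $\pi$.
\end{lemm}

\begin{IEEEproof}
Given a class and a level, consider the lines of the class whose cell on that level lies in $Q$. If there are any, the \emph{leader} is the one whose cell is highest. When a row and a column of the class share this highest cell, we let the row be the leader and call the cell a \emph{tie}. A \emph{run} is a maximal interval of levels on which a given line leads its class. We identify it with the corresponding cells of that line. The runs have total length at most $nD$.

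We first show that there are at most $2(D+n)$ runs. Suppose that a column has cells in $Q$ on levels $l-1$ and $l$, and does not lead on level $l-1$. On level $l$, the former leader has a cell in $Q$ that is strictly higher than the cell of this column, so the column still does not lead. Hence a column run begins either on level $0$ or in the top row of $Q$. At most $D$ runs of either kind begin on level $0$, and at most $n$ column runs begin in the top row. Every remaining run belongs to a row and begins on a level $l\ge1$. The leader of its class on level $l-1$ must be a column, since a higher row would still lead. So each remaining run directly follows a column run of its class, and there are at most $D+n$ of them.

Next, consider a tie on a level $l\ge1$ that is not in the top row of $Q$. On level $l-1$, the column of the tie is strictly higher than its row. Hence a run of that row begins at the tie. The same is true of a tie on level $0$. So there are at most $3(D+n)$ ties.

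Call a cell \emph{free} if its row and its column are both leaders on its level. Suppose that a cell of $Q$ is neither free nor a tie. Then one of its two lines has a leader whose cell on the same level is strictly higher, and the two cells hold the same letter in every pattern that fits $\pi$. All these notions depend only on $Q$ and $\pi$. Thus a pattern that fits $\pi$ is determined by its letters on the ties and on the free cells.

To count the latter, tile the plane by $\ell\times\ell$ squares, with $\ell$ as in Lemma~\ref{lemm:square}. For a square $B$, let $r_B$ be the number of rows that have a run meeting $B$, and let $c_B$ be the number of such columns. A run of length $L$ meets at most $L/\ell+2$ squares. Hence
\begin{equation}
\label{eq:runs}
\sum_B\ell\,(r_B+c_B)\le nD+4\ell(D+n)\;.
\end{equation}
Put $\beta=(r_B+c_B)/(2\ell)\in[0,1]$. The square $B$ contains at most $r_Bc_B\le\beta^2\ell^2$ free cells. On these cells, each track takes at most $2^{\beta^2\ell^2}$ values, and each ruled track also takes at most $2^{\kappa\ell^2}$. We claim that
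\[
\beta^2+\min\{\beta^2,\kappa\}\le(1+\kappa)\beta\;.
\]
Indeed, for $\beta\le\kappa$ we have $2\beta^2\le2\kappa\beta$, and for $\beta\ge\kappa$ we have $(1+\kappa)\beta-\beta^2-\kappa=(1-\beta)(\beta-\kappa)\ge0$. So the logarithm of the number of values on the free cells of $B$ is at most
\[
b\,\ell^2(1+\kappa)\beta=0.732\,b\,\ell\,(r_B+c_B)\;.
\]

Sum over $B$ using (\ref{eq:runs}), and add $2b$ bits for each tie. The logarithm of the number of patterns is at most
\[
0.732\,bnD+(3\ell+6)\,b\,(D+n)\;.
\]
Since $D\ge\sqrt n/3$, the second term is at most $0.001\,bnD$ for large $n$.
\end{IEEEproof}

\section{A language with only periodic crosswords}
\label{sec:counter}
We can now state the counterexample.

\begin{theo}
\label{theo:counter}
For every $b\ge3$ there are a mixing language $S$ over $4^b+2$ letters and an integer $P>0$ with the following properties.
\begin{enumerate}
\item $\capa_1(S)\ge1.014\,b$. In particular, the redundancy of $S$ is below $0.497$.
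\item Every two-dimensional crossword $x$ of $S$ satisfies $x_{i+P,\,j-P}=x_{i,j}$ for all $i,j$. In particular, $\capa_2(S)=0$.
\end{enumerate}
\end{theo}

The words of $S$ are supplied by the next lemma.

\begin{lemm}
\label{lemm:code}
For every sufficiently large multiple $n$ of $12$, there is a set $\calC\subseteq\calA$ such that:
\begin{enumerate}
\item[(a)] $|\calC|\ge\frac12\,2^{1.015\,bn}$;
\item[(b)] distinct words of $\calC$ differ in at least $n/9$ positions;
\item[(c)] in every $\calC$-filling, the $n$ columns that cross any given row of the band carry fewer than $\sqrt n/3$ distinct words.
\end{enumerate}
\end{lemm}

\begin{IEEEproof}
Form $\calC_0$ by keeping each word of $\calA$ independently with probability $p=2^{-0.735\,bn}$. By (\ref{eq:sizeA}), $|\calC_0|$ is binomial with mean $2^{1.015\,bn}$. Obtain $\calC$ by deleting every word that is at distance less than $n/9$ from another word of $\calC_0$. A kept word is deleted with probability at most $2^n4^{bn/9}p=o(1)$. So (b) holds, and (a) holds w.h.p.\ by the inequalities of Chebyshev and Markov.

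It remains to show that w.h.p.\ (c) holds for $\calC_0$, and hence for $\calC$. Suppose that it fails for some $\calC_0$-filling. After a translation along the band, it fails at row $0$. Let $Q_k$ be the part of the band in rows $-kn,\ldots,kn$. At most $(4k+2)n$ lines meet $Q_k$. If they carry $D_k$ distinct words, then
\[
\sqrt n/3\le D_0\le D_1\le\cdots\;,\qquad D_k\le(4k+2)n\;.
\]
For large $n$, this forces $D_k\le1.001\,D_{k-1}$ for some $k$ with $1\le k\le(\log n)^2$.

Partition the lines that meet $Q_k$ according to the words they carry. The resulting partition $\pi$ has $D=D_k\ge\sqrt n/3$ classes, and the pattern on $Q_k$ fits it. Every line that meets $Q_{k-1}$ lies entirely in $Q_k$. So the pattern contains at least $D/1.001$ distinct complete words, and all of them belong to $\calC_0$.

For fixed $k$ and $\pi$, Lemma~\ref{lemm:fit} bounds the probability that such a pattern exists by
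\[
2^{0.733\,bnD}\,p^{D/1.001}\le2^{-0.001\,bnD}\le2^{-0.001\,n^{3/2}}\;.
\]
Only $O(n(\log n)^2)$ lines are involved, so there are $2^{O(n(\log n)^3)}$ pairs $(k,\pi)$. The union bound tends to $0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{theo:counter}]
Take $\calC$ from Lemma~\ref{lemm:code}. Add two letters $\#$ and $\$$ to $\Gamma$, and let $0$ denote a fixed letter of $\Gamma$. Let $S$ consist of all bi-infinite concatenations of the blocks
\[
\#\,\$\,c\quad(c\in\calC)\qquad\text{and}\qquad\#\,\$\,0\;.
\]
The letter $\#$ marks the start of each block, and the blocks have bounded length, so $S$ is defined by finitely many forbidden words. It is mixing because the block lengths $n+2$ and $3$ are coprime. By (a), for large $n$,
\[
\capa_1(S)\ge\frac{\log|\calC|}{n+2}\ge1.014\,b\;.
\]
For $b\ge3$ we have $\log(4^b+2)\le2.015\,b$. The redundancy is thus at most $1-1.014/2.015<0.497$.

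Let $x$ be a crossword of $S$ with $x_{i,j}=\#$. Then $x_{i+1,j}=x_{i,j+1}=\$$, and hence $x_{i+1,j-1}=x_{i-1,j+1}=\#$. So $\#$ and $\$$ occupy whole anti-diagonals. What lies between them consists of anti-diagonals filled with $0$ and of translates of $\calC$-fillings.

We claim that in a $\calC$-filling, each row is determined by the $n-1$ rows above it. Suppose that two $\calC$-fillings $y$ and $y'$ agree on the $n-1$ rows above row $i$, but differ on row $i$. To each of the $n$ columns that cross row $i$, assign the pair of words that it carries in $y$ and in $y'$. By (c), fewer than $n/9$ distinct pairs occur.

On the other hand, by (b), the two fillings differ in row $i$ on at least $n/9$ levels. Let $l$ be such a level, and consider the column that crosses row $i$ on level $l$. Its cells on levels less than $l$ lie in the $n-1$ rows above row $i$. Its two words therefore first differ exactly at position $l$. Different values of $l$ give different pairs, so at least $n/9$ distinct pairs occur. This contradiction proves the claim.

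The set of $\calC$-fillings is invariant under translation along the band. So, in any $\calC$-filling, the successive $(n-1)$-tuples of row words form a bi-infinite orbit of one fixed map on a finite set. Such an orbit is periodic, and its period divides $P=(|\calC|^{n-1})!$. It follows that $x_{i+P,j-P}=x_{i,j}$ for all $i,j$. An $N\times N$ square of a crossword is then determined by at most $2PN$ of its letters, and $\capa_2(S)=0$.
\end{IEEEproof}

\emph{Remark:} No such example exists if only adjacent letters are constrained. Let $A$ be an irreducible component, of maximal spectral radius, of the $q\times q$ transition matrix. If the redundancy is below $1/2$, then $A^2$ has spectral radius greater than $q$, so some entry of $A^2$ is at least $2$. Thus some periodic sequence has a position that can hold either of two letters. In the trivial crossword of this sequence, the cells of the corresponding anti-diagonals, taken at a fixed spacing of at least $2$, can be changed independently. Hence $\capa_2>0$.

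\emph{Remark:} We have not optimized the constant $0.497$. We do not know whether some positive bound on the redundancy guarantees $\capa_2(S)>0$ for every language, nor whether the threshold $1/d$ can fail in the same way for $d\ge3$.

\end{document}
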